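# Unequal tangents from a pentagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tabachnikov proved that there is an oval around which one can walk so that the right tangent segment is always shorter than the left one. We give a short proof with an explicit example. The oval has support function $200+4\sin5\theta+\sin10\theta$, the walk is the outline of a regular pentagram, and one estimate covers the whole walk. A separate short argument shows that the walk can also be chosen smooth and strictly convex.

## 1. Introduction

An *oval* is a smooth simple closed plane curve with nowhere vanishing curvature. In particular, it is strictly convex. From a point $A$ outside an oval $\gamma$ there are two tangent segments to $\gamma$. Let $L=L(A)$ and $R=R(A)$ be the lengths of the left and the right one, as seen from $A$.

**Theorem 1** (Tabachnikov [7]). *There are an oval $\gamma$ and a simple closed curve $\Gamma$, containing $\gamma$ in its interior, such that $R(A)<L(A)$ for every $A\in\Gamma$.*

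**Previous work.** The theorem disproved a conjecture from [6]. The proof in [7] (we refer to the arXiv version) builds a dodecagon by attaching thin triangles to a regular hexagon. It moves a chord and two support lines through a cycle of eight positions, and compares two angles in each position using auxiliary angle inequalities. It then approximates the dodecagon by an oval, which also perturbs $\Gamma$. Meyerson [5] gave a computer demonstration of the result, and the question reappears as Problem 17 in [4]. I know of no simpler published proof.

**What is new.** Section 2 proves Theorem 1 with an explicit real-analytic oval and an explicit polygon $\Gamma$. It needs no list of positions, no small parameters and no smoothing. Section 3, which is not needed for Theorem 1, proves the following strengthening. I have not seen it in the literature.

**Theorem 2.** *In Theorem 1, both $\gamma$ and $\Gamma$ can be real-analytic ovals, arbitrarily close to concentric circles of radii $1$ and $\sqrt6$.*

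**What is borrowed.** The idea of walking along a star, so that one tangent line stays fixed while the other moves, comes from [7], where the star has six points. Expressing tangent lengths through the support function is standard in the theory of isoptic curves [2]. We derive the one formula that we need.

## 2. Proof of Theorem 1

### A formula for $L-R$

Measure directions clockwise from north, and put
$$N(\theta)=(\sin\theta,\cos\theta),\qquad T(\theta)=N'(\theta).$$
If $h$ is smooth and $2\pi$-periodic with $h+h''>0$, then
$$\gamma=hN+h'T$$
is an oval. Indeed, $\gamma'=(h+h'')T$, so the tangent of this closed curve turns at a nonzero rate through exactly one revolution. The tangent line at $\gamma(\theta)$ is $\{x: x\cdot N(\theta)=h(\theta)\}$, and $h$ is called the support function of $\gamma$.

Let the right and left tangents from an exterior point $A$ touch the oval at $\gamma(\alpha)$ and $\gamma(\beta)$. We can write $\alpha=m-\delta$ and $\beta=m+\delta$ with $0<\delta<90^\circ$. The oval is seen from $A$ under the angle $180^\circ-2\delta$, and
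$$\gamma(\alpha)+R\,T(\alpha)=A=\gamma(\beta)-L\,T(\beta).$$
Taking the scalar product with $N(m)$ gives
$$h(\alpha)\cos\delta+\bigl(h'(\alpha)+R\bigr)\sin\delta=h(\beta)\cos\delta+\bigl(L-h'(\beta)\bigr)\sin\delta .$$
Therefore
$$L-R=h'(\alpha)+h'(\beta)-\bigl(h(\beta)-h(\alpha)\bigr)\cot\delta. \tag{1}$$

### The oval

Take
$$h(\theta)=200+4\sin5\theta+\sin10\theta .$$
This defines an oval $\gamma$, because $h+h''=200-96\sin5\theta-99\sin10\theta>0$. Also
$$h'(\theta)=20\cos5\theta+10\cos10\theta=5(1+2\cos5\theta)^2-15 .$$
Hence
$$|h-200|\le5\quad\text{and}\quad h'\ge-15\qquad\text{everywhere}, \tag{2}$$
$$h=200\quad\text{and}\quad h'=30\qquad\text{at the multiples of }72^\circ. \tag{3}$$

### The walk

By (3), the five tangent lines at the multiples of $72^\circ$ bound a regular pentagon $P$ circumscribed about $\gamma$. Extend its sides to form a five-pointed star, and let $\Gamma$ be the outline of the star, a simple ten-sided polygon. The star contains $P$, and $\Gamma$ meets $P$ only at the five corners of $P$. The smooth curve $\gamma\subset P$ avoids these corners, so it lies in the interior of $\Gamma$.

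Every point $A\in\Gamma$ lies on the extension of a side of $P$, at or beyond a corner $V$. This has two consequences.

* That side lies on one of the two tangent lines from $A$. So one of $\alpha,\beta$ is a multiple of $72^\circ$.
* The $108^\circ$ angle of $P$ at $V$, slid back along that line until its apex is at $A$, still contains $P$. So $\gamma$ is seen from $A$ under an angle of at most $108^\circ$. Thus $\delta\ge36^\circ$, and $0<\cot\delta<\cot30^\circ<2$.

In (1), use (3) at one point of contact and (2) at the other:
$$L-R\;>\;30-15-5\cdot2\;=\;5 .$$
This proves Theorem 1. ∎

*Why it works.* The last term of (1) is a small correction here, so the sign of $L-R$ is that of $h'(\alpha)+h'(\beta)$. Although $h'$ has mean zero, its peaks are twice as high as its troughs are deep. Along the star, the two points of contact take turns: one waits at a peak while the other moves on to its next peak.

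## 3. A convex walk

**Proof of Theorem 2.** For small $\varepsilon>0$, take
$$h(\theta)=1+\varepsilon\sin4\theta+\varepsilon^2\sin8\theta .$$
Then $h+h''>0$, and formula (1) becomes
$$L-R=2\varepsilon\,q_4(\delta)\cos4m+2\varepsilon^2q_8(\delta)\cos8m, \tag{4}$$
where $q_k(\delta)=k\cos k\delta-\sin k\delta\cot\delta$.

With $c=\cos2\delta$, we have
$$q_4=4(2c^2-1)-2c(1+c)=2(c-1)(3c+2).$$
So $q_4$ has a simple zero at the angle $\delta_0\in(0,90^\circ)$ with $\cos2\delta_0=-2/3$. At this angle, $\cos\delta_0=1/\sqrt6$ and $\cos4\delta_0=-1/9$. Since $\sin4\delta_0\cot\delta_0=4\cos4\delta_0$, we also have
$$q_8(\delta_0)=8\cos8\delta_0-8\cos^24\delta_0=-8\sin^24\delta_0<0 .$$

Thus $q_4/q_8$ has a simple zero at $\delta_0$, and hence an analytic local inverse $\psi$ with $\psi(0)=\delta_0$. For small $\varepsilon$, put
$$\delta(m)=\psi(-2\varepsilon\cos4m).$$
Let $A(m)$ be the intersection of the tangent lines at $\alpha=m-\delta(m)$ and $\beta=m+\delta(m)$. At this point $q_4(\delta)=-2\varepsilon\,q_8(\delta)\cos4m$. So for small $\varepsilon$ and all $m$, formula (4) gives
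$$L-R=2\varepsilon^2q_8(\delta)\,\bigl(\cos8m-2\cos^24m\bigr)=-2\varepsilon^2q_8(\delta)>0 .$$

Solving the equations of the two tangent lines gives
$$A(m)=\frac{h(\alpha)+h(\beta)}{2\cos\delta}\,N(m)+\frac{h(\beta)-h(\alpha)}{2\sin\delta}\,T(m).$$
This is $2\pi$-periodic in $m$ and analytic in $(m,\varepsilon)$, including at $\varepsilon=0$, where it equals $\sqrt6\,N(m)$. As $\varepsilon\to0$, the curve $\Gamma$ traced by $A(m)$ therefore tends in $C^2$ to the circle of radius $\sqrt6$, while $\gamma$ tends to the unit circle. For small $\varepsilon>0$, it follows that $\Gamma$ is an oval containing $\gamma$ in its interior. ∎

The equation $q_k(\delta)=0$ is Gutkin's equation $\tan k\delta=k\tan\delta$, known from the study of billiards and floating bodies [1, 3]. Without the $\varepsilon^2$ term, $\gamma$ is one of Gutkin's curves, and $L=R$ along the whole loop $\delta=\delta_0$. The proof perturbs this identity into a strict inequality.
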